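\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[hidelinks]{hyperref}
\usetikzlibrary{decorations.markings}
\tikzset{
  wire/.style={postaction={decorate},
    decoration={markings,mark=at position .55 with {\arrow{>}}}},
  cell/.style={draw,minimum width=6mm,minimum height=8mm,inner sep=1pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\pair}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\opt}[3]{\langle #1 \mid #2 \rangle_{#3}}
\newcommand{\act}{\odot}
\newcommand{\seq}{\mathbin{\fatsemi}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Optic}{\mathit{Optic}}
\newcommand{\Tamb}{\mathit{Tamb}}

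\title{Representing Optics Without Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boisseau's string diagrams for optics rest on a representation theorem,
which identifies optics with the morphisms between certain Tambara modules.
Earlier proofs go through a result about all Tambara modules: either their
description as presheaves, or the construction of free modules. We show that
neither is needed. A single identity, true by inspection of the definitions,
reduces the theorem to the category laws of optics. The proof applies to any
two actegories, and we also recover the normal form of the diagram of an optic.
\end{abstract}

\section{Introduction}

An \emph{optic} is a forward map and a backward map that communicate through
a hidden residual. Lenses and prisms are the familiar examples.
Boisseau~\cite{boisseau} gave optics a graphical calculus by placing them in
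the bicategory of \emph{Tambara modules}. His main result, the representation
theorem, says that the diagrams between two pairs of opposite wires are
exactly the optics, and that they compose as optics do.

He deduces it from the equivalence between Tambara modules and presheaves on
optics. That equivalence is due to Pastro and Street~\cite{pastro} for a
monoidal category acting on itself. Rom\'an~\cite{roman} and Clarke et
al.~\cite{clarke} extend it to two actions, by describing Tambara modules as
coalgebras for a comonad on profunctors. Vertechi~\cite[Section~4]{vertechi}
gives a direct proof, in a more general setting, by constructing a universal
Tambara representation; see also Milewski's recent
exposition~\cite{milewski26}. A second route, taken by
Riley~\cite[Section~5]{riley} for a single action and related
to~\cite{milewski17}, constructs the free Tambara module on a profunctor and
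specializes it to representable profunctors. On both routes one first proves
something about every Tambara module.

Here we work only with the modules that appear in the theorem. Their elements
are optics, and the formula for their strength is already part of the formula
for composing optics. Once this is noticed, the theorem follows in three lines
of equations from associativity and the unit laws. We need no auxiliary
category, monad or adjunction, and we never invoke the axioms of a Tambara
module.

The ingredients are not new. Evaluating at an identity is the argument of
Cayley and Yoneda. It is used for profunctor optics
in~\cite{pickering,needa}, and Boisseau uses it to compute with his bijection
after establishing it. The expression in Lemma~\ref{lem:key} is the standard
way of letting an optic act on a Tambara module~\cite{pastro,needa,riley}, and
the optics $\tau_m$ below are Riley's tautological
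optics~\cite[Section~2]{riley}. Our contribution is to show that these suffice
without the general theory in which they usually appear.

\section{Background}

Let $(M,\otimes,I,\lambda,\rho,a)$ be a monoidal category, not assumed strict
or symmetric. We write $f\seq g$ for ``$f$, then $g$''. As usual, $\Set$ is
taken in a universe large enough for the coends below to exist.

\subsection{Actegories}

\begin{definition}[see \cite{actegories}]
An \emph{$M$-actegory} consists of a category $C$, a functor
$\act:M\times C\to C$, and natural isomorphisms $\lambda_x:I\act x\to x$ and
$a_{m,n,x}:(m\otimes n)\act x\to m\act(n\act x)$, subject to the pentagon and
triangle laws (A1)--(A3) of Appendix~\ref{app}.
\end{definition}

The category $M$ acts on itself by $\otimes$. From now on $C$ and $D$ are
arbitrary $M$-actegories. The letters $s,x,y$ denote objects of $C$, and
$t,u,v$ objects of $D$.

\subsection{Optics}

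\begin{definition}[\cite{roman,boisseau}]\label{def:optic}
The category $\Optic_{C,D}$ has objects $\pair{x}{u}$ and hom-sets
\[
\Optic_{C,D}(\pair{s}{t},\pair{x}{u})
  :=\int^{m:M} C(s,m\act x)\times D(m\act u,t).
\]
An optic is thus a class $\opt{\alpha}{\beta}{m}$ of pairs of arrows, under
the equivalence generated by \emph{sliding} an arrow $h:m\to n$ of $M$:
\begin{equation}\label{eq:slide}
\opt{\alpha\seq(h\act x)}{\beta}{n}=\opt{\alpha}{(h\act u)\seq\beta}{m}.
\end{equation}
The identity of $\pair{x}{u}$ is $\opt{\lambda_x^{-1}}{\lambda_u}{I}$. The
composite of two optics $\pair{s}{t}\to\pair{x}{u}\to\pair{y}{v}$ is
\begin{equation}\label{eq:comp}
\opt{\alpha}{\beta}{m}\seq\opt{\gamma}{\delta}{n}
 :=\opt{\alpha\seq(m\act\gamma)\seq a^{-1}_{m,n,y}}
       {a_{m,n,v}\seq(m\act\delta)\seq\beta}{m\otimes n}.
\end{equation}
\end{definition}

We write $\tau_m:=\opt{\id}{\id}{m}:\pair{m\act s}{m\act t}\to\pair{s}{t}$,
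leaving $s$ and $t$ implicit.

\begin{example}
When sets act on themselves by cartesian product, optics are lenses, and
$\tau_m$ is the lens that reads and overwrites the second component of a pair.
\end{example}

\subsection{Tambara Modules}

Let $P:C^{op}\times D\to\Set$ be a profunctor. For $p\in P(s,t)$, $f:s'\to s$
and $g:t\to t'$, we abbreviate $P(f,g)(p)$ to $f\cdot p\cdot g$.

\begin{definition}[\cite{pastro,roman}]
A \emph{Tambara module} is a profunctor $P$ together with a \emph{strength}: a
family of functions $\sigma_m:P(s,t)\to P(m\act s,m\act t)$ satisfying the
axioms (T1)--(T4) of Appendix~\ref{app}. A \emph{morphism} $\theta:P\to Q$ is
a family of functions $P(s,t)\to Q(s,t)$ such that
\begin{equation}\label{eq:morphism}
\theta(f\cdot p\cdot g)=f\cdot\theta(p)\cdot g
\qquad\text{and}\qquad
\theta(\sigma_m(p))=\sigma_m(\theta(p)).
\end{equation}
These form the category $\Tamb_{C,D}$.
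\end{definition}

The tensor of $P:\Tamb_{C,E}$ and $Q:\Tamb_{E,D}$ is the profunctor
$(P\otimes Q)(s,t)=\int^{e}P(s,e)\times Q(e,t)$. On the class $[p,q]$ of a
pair, its operations are
\[
f\cdot[p,q]\cdot g=[f\cdot p\cdot\id,\ \id\cdot q\cdot g],
\qquad
\sigma_m[p,q]=[\sigma_m(p),\sigma_m(q)].
\]

\section{Pairs of Wires}

In the calculus of~\cite{boisseau}, modules are wires, morphisms are boxes,
and $\otimes$ stacks them from top to bottom. Two families of modules are
drawn with an orientation.

\begin{definition}[\cite{boisseau}]
The rightward wire $y$ is the module $R_y:\Tamb_{C,M}$, and the leftward wire
$v$ is the module $L_v:\Tamb_{M,D}$, where
\begin{align*}
R_y(x,n)&:=C(x,n\act y), & \sigma_m(\gamma)&:=(m\act\gamma)\seq a^{-1}_{m,n,y},\\
L_v(n,u)&:=D(n\act v,u), & \sigma_m(\delta)&:=a_{m,n,v}\seq(m\act\delta).
\end{align*}
\end{definition}

The set $(R_y\otimes L_v)(x,u)$ is the very coend of
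Definition~\ref{def:optic}, so its elements are the optics
$\pair{x}{u}\to\pair{y}{v}$. In that notation the operations of the tensor read
\begin{align}
f\cdot\opt{\gamma}{\delta}{n}\cdot g
  &=\opt{f\seq\gamma}{\delta\seq g}{n},\label{eq:dimap}\\
\sigma_m\opt{\gamma}{\delta}{n}
  &=\opt{(m\act\gamma)\seq a^{-1}_{m,n,y}}
        {a_{m,n,v}\seq(m\act\delta)}{m\otimes n}.\label{eq:strength}
\end{align}

\begin{note}
The statement of the representation theorem presupposes that $\Optic_{C,D}$ is
a category and that $R_y\otimes L_v$ is a Tambara module. Both facts are
standard. To keep the paper self-contained, Appendix~\ref{app} checks them
from the actegory laws.
\end{note}

\section{Embedding Optics}

\subsection{Composition from Strength}

The proof rests on the following identity.

\begin{lemma}\label{lem:key}
For optics $\opt{\alpha}{\beta}{m}:\pair{s}{t}\to\pair{x}{u}$ and
$l:\pair{x}{u}\to\pair{y}{v}$,
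\[
\opt{\alpha}{\beta}{m}\seq l=\alpha\cdot\sigma_m(l)\cdot\beta.
\]
In particular, $\tau_m\seq l=\sigma_m(l)$.
\end{lemma}

\begin{proof}
Write $l=\opt{\gamma}{\delta}{n}$. Applying \eqref{eq:strength} and then
\eqref{eq:dimap} gives the right-hand side of \eqref{eq:comp}, symbol for
symbol.
\end{proof}

We will use it in both directions. Strength is an instance of precomposition,
so it commutes with postcomposition. Precomposition is built from the module
operations, so it commutes with every morphism of modules.

\subsection{The Representation Theorem}

\begin{theorem}[Representation theorem \cite{boisseau}]\label{thm:main}
For an optic $l:\pair{x}{u}\to\pair{y}{v}$, put $Y(l)(k):=k\seq l$. Then $Y$
is a bijection
\[
\Optic_{C,D}(\pair{x}{u},\pair{y}{v})
\;\cong\;\Tamb_{C,D}(R_x\otimes L_u,\ R_y\otimes L_v)
\]
from optics to the morphisms drawn as
\[
\begin{tikzpicture}
\node[cell,minimum height=11mm] at (0,0) {$\theta$};
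\draw[wire] (-1.1,.3) -- (-.3,.3);   \node[left]  at (-1.1,.3)  {$x$};
\draw[wire] (-.3,-.3) -- (-1.1,-.3); \node[left]  at (-1.1,-.3) {$u$};
\draw[wire] (.3,.3) -- (1.1,.3);     \node[right] at (1.1,.3)   {$y$};
\draw[wire] (1.1,-.3) -- (.3,-.3);   \node[right] at (1.1,-.3)  {$v$};
\end{tikzpicture}
\]
and its inverse is $\theta\mapsto\theta(\id)$. It is functorial:
$Y(\id)=\id$ and $Y(l\seq l')=Y(l)\seq Y(l')$.
\end{theorem}

\begin{proof}
Let $k=\opt{\alpha}{\beta}{m}$ be any element of $(R_x\otimes L_u)(s,t)$. By
Lemma~\ref{lem:key} and associativity,
\begin{gather*}
(f\cdot k\cdot g)\seq l
  =(f\seq\alpha)\cdot\sigma_m(l)\cdot(\beta\seq g)
  =f\cdot(k\seq l)\cdot g,\\
\sigma_n(k)\seq l
  =(\tau_n\seq k)\seq l
  =\tau_n\seq(k\seq l)
  =\sigma_n(k\seq l).
\end{gather*}
So $Y(l)$ is a morphism. Conversely, for any morphism $\theta$,
Lemma~\ref{lem:key} and \eqref{eq:morphism} give
\[
\theta(k)=\theta(k\seq\id)
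  =\theta(\alpha\cdot\sigma_m(\id)\cdot\beta)
  =\alpha\cdot\sigma_m(\theta(\id))\cdot\beta
  =k\seq\theta(\id).
\]
Hence $\theta=Y(\theta(\id))$. Since also $Y(l)(\id)=\id\seq l=l$, the two
maps are mutually inverse. Functoriality says that $k\seq\id=k$ and
$k\seq(l\seq l')=(k\seq l)\seq l'$, which are category laws.
\end{proof}

\begin{note}
The bijection of~\cite{boisseau} is also inverted by evaluation at the
identity optic, so it coincides with $Y$.
\end{note}

\begin{note}
To see what has been removed, consider the route through presheaves in its
direct form, without comonads. Starting from the same definitions, it has to
\begin{enumerate}
\item make every presheaf a module, by building a functor
  $C\times D^{op}\to\Optic_{C,D}$ and checking (T1)--(T4);
\item make every module a presheaf, by checking that the action of an optic
  respects sliding, identities and composition;
\item show that these constructions are inverse and match up the morphisms;
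\item identify the representable presheaves with the modules $R_x\otimes L_u$,
  strength included;
\item apply the Yoneda lemma.
\end{enumerate}
Lemma~\ref{lem:key} is the comparison needed in step~4, and the proof of
Theorem~\ref{thm:main} is about as long as a proof of the Yoneda lemma.
Steps 1--3, which contain all the calculations with associators, unitors and
sliding, are gone. The route through free modules replaces those steps by the
construction of a left adjoint, which again requires calculating with the
axioms of an arbitrary module.
\end{note}

\subsection{The Diagram of an Optic}

Boisseau refines his theorem by drawing $Y(l)$ with two boxes and a cap. With
$Y(l)$ given explicitly, this can be checked by following one element through
the picture. We recall from~\cite{boisseau} what its pieces mean.

A box $f$ on a rightward wire is the map $R_f:p\mapsto p\seq(n\act f)$, and a
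box $g$ on a leftward wire is $L_g:q\mapsto(n\act g)\seq q$. A wire is split
in two by the canonical isomorphisms
\begin{align*}
R_{m\act y}&\cong R_y\otimes R_m, &
  p&\mapsto[\,p\seq a^{-1}_{n,m,y},\ \id_{n\otimes m}],\\
L_{m\act v}&\cong L_m\otimes L_v, &
  q&\mapsto[\,\id_{n\otimes m},\ a_{n,m,v}\seq q\,].
\end{align*}
In each formula, $n$ is the object of $M$ at which the module is evaluated.
The cap $R_m\otimes L_m\to M(-,=)$ sends $[h,h']$ to $h\seq h'$. The module
$M(-,=)$ is the unit of the tensor and is not drawn, so a class $[p,\id,q]$ is
identified with $[p,q]$.

\begin{theorem}[\cite{boisseau}]
For $\alpha:x\to m\act y$ and $\beta:m\act v\to u$,
\[
Y\opt{\alpha}{\beta}{m}\;=\;
\begin{tikzpicture}[baseline=-.5ex]
\node[cell] at (0,.6) {$\alpha$};
\node[cell] at (0,-.6) {$\beta$};
\draw[wire] (-1.1,.6) -- (-.3,.6);   \node[left]  at (-1.1,.6)  {$x$};
\draw[wire] (-.3,-.6) -- (-1.1,-.6); \node[left]  at (-1.1,-.6) {$u$};
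\draw[wire] (.3,.85) -- (1.8,.85);   \node[right] at (1.8,.85)  {$y$};
\draw[wire] (1.8,-.85) -- (.3,-.85); \node[right] at (1.8,-.85) {$v$};
\draw[wire] (.3,.35) -- (.7,.35) arc (90:-90:.35) -- (.3,-.35);
\node[right] at (1.05,0) {$m$};
\end{tikzpicture}
\]
\end{theorem}

\begin{proof}
The diagram acts on an element of $R_x\otimes L_u$ as follows:
\begin{align*}
\opt{p}{q}{n}
&\mapsto\opt{p\seq(n\act\alpha)}{(n\act\beta)\seq q}{n}
  &&\text{(boxes)}\\
&\mapsto[\,p\seq(n\act\alpha)\seq a^{-1}_{n,m,y},\ \id,\ \id,\
          a_{n,m,v}\seq(n\act\beta)\seq q\,]
  &&\text{(splitting)}\\
&\mapsto\opt{p\seq(n\act\alpha)\seq a^{-1}_{n,m,y}}
            {a_{n,m,v}\seq(n\act\beta)\seq q}{n\otimes m}
  &&\text{(cap).}
\end{align*}
By \eqref{eq:comp}, the result is $\opt{p}{q}{n}\seq\opt{\alpha}{\beta}{m}$.
\end{proof}

\section{Conclusion and Future Work}

The representation theorem needs almost nothing beyond what is required to
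state it: composition of optics and the module operations on a pair of wires
share one formula, and the category laws do the rest. The Pastro--Street
equivalence says more, since it describes every Tambara module. We have
neither used nor reproved it.

Enriched optics~\cite{clarke} and dependent optics~\cite{vertechi} compose by
formulas of the same shape as \eqref{eq:comp}. We expect the argument to carry
over to them, but have not worked out the details.

\appendix

\section{Proofs of the Background Facts}\label{app}

We verify the two standard facts presupposed by the statement of
Theorem~\ref{thm:main}. Direct checks of the category laws can also be found
in~\cite[Section~2]{riley} and~\cite[Theorem~1]{vertechi}.

The laws of an actegory, for any object $z$, are
\begin{align}
a_{m\otimes n,r,z}\seq a_{m,n,r\act z}
  &=(a_{m,n,r}\act z)\seq a_{m,n\otimes r,z}\seq(m\act a_{n,r,z}),\tag{A1}\\
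a_{I,m,z}\seq\lambda_{m\act z}&=\lambda_m\act z,\tag{A2}\\
a_{m,I,z}\seq(m\act\lambda_z)&=\rho_m\act z.\tag{A3}
\end{align}
The axioms of a strength, for $p\in P(x,u)$ and $h:m\to n$, are
\begin{align}
\sigma_m(f\cdot p\cdot g)&=(m\act f)\cdot\sigma_m(p)\cdot(m\act g),\tag{T1}\\
(h\act x)\cdot\sigma_n(p)\cdot\id&=\id\cdot\sigma_m(p)\cdot(h\act u),\tag{T2}\\
\lambda_x^{-1}\cdot\sigma_I(p)\cdot\lambda_u&=p,\tag{T3}\\
a^{-1}_{m,n,x}\cdot\sigma_{m\otimes n}(p)\cdot a_{m,n,u}
  &=\sigma_m(\sigma_n(p)).\tag{T4}
\end{align}
By \eqref{eq:slide}, an isomorphism $h:r'\to r$ of $M$ cancels against its
inverse:
\begin{equation}\label{eq:cancel}
\opt{\gamma\seq(h^{-1}\act y)}{(h\act v)\seq\delta}{r'}=\opt{\gamma}{\delta}{r}.
\end{equation}

\subsection{A Pair of Wires Is a Tambara Module}

Let $l=\opt{\gamma}{\delta}{r}:\pair{x}{u}\to\pair{y}{v}$. Formula
\eqref{eq:dimap} respects sliding and is functorial, by the category laws of
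$C$ and $D$. Formula \eqref{eq:strength} turns a slide of $h$ into a slide of
$m\otimes h$, by naturality of $a$. So both operations are well defined.

Axiom (T1) is functoriality of $m\act-$. By functoriality of $\act$ and
naturality of $a$, the two sides of (T2) are
\begin{gather*}
\opt{(m\act\gamma)\seq a^{-1}_{m,r,y}\seq((h\otimes r)\act y)}
    {a_{n,r,v}\seq(n\act\delta)}{n\otimes r},\\
\opt{(m\act\gamma)\seq a^{-1}_{m,r,y}}
    {((h\otimes r)\act v)\seq a_{n,r,v}\seq(n\act\delta)}{m\otimes r},
\end{gather*}
which differ by a slide. By naturality of $\lambda$ and (A2), the left side of
(T3) is
\[
\opt{\gamma\seq(\lambda_r^{-1}\act y)}{(\lambda_r\act v)\seq\delta}{I\otimes r},
\]
which is $l$ by \eqref{eq:cancel}. For (T4), put
$b_z:=a_{m,n\otimes r,z}\seq(m\act a_{n,r,z})$, and set
\[
\gamma':=(m\act(n\act\gamma))\seq b_y^{-1},\qquad
\delta':=b_v\seq(m\act(n\act\delta)).
\]
The right side of (T4) is $\opt{\gamma'}{\delta'}{m\otimes(n\otimes r)}$. By
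naturality of $a$ and (A1), the left side is
\[
\opt{\gamma'\seq(a^{-1}_{m,n,r}\act y)}
    {(a_{m,n,r}\act v)\seq\delta'}{(m\otimes n)\otimes r}.
\]
The two agree by \eqref{eq:cancel}. \qed

\subsection{Optics Form a Category}

On representatives, the right-hand side of \eqref{eq:comp} is the expression
$\alpha\cdot\sigma_m(l)\cdot\beta$, where $l$ is the second optic. This
comparison of formulas uses no category law. It shows that composition is
independent of the representative of $l$ and, by (T2), of the representative
of the first optic.

The law $\id\seq l=l$ is (T3). By (A3) and \eqref{eq:cancel},
\[
\opt{\alpha}{\beta}{m}\seq\id
 =\opt{\alpha\seq(\rho_m^{-1}\act x)}{(\rho_m\act u)\seq\beta}{m\otimes I}
 =\opt{\alpha}{\beta}{m}.
\]
Finally, let $j=\opt{\alpha}{\beta}{m}$, $k=\opt{\gamma}{\delta}{n}$ and $l$
be composable. By (T1) and (T4),
\begin{align*}
j\seq(k\seq l)
&=\alpha\cdot\sigma_m(\gamma\cdot\sigma_n(l)\cdot\delta)\cdot\beta\\
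&=(\alpha\seq(m\act\gamma)\seq a^{-1})\cdot\sigma_{m\otimes n}(l)
   \cdot(a\seq(m\act\delta)\seq\beta)\\
&=(j\seq k)\seq l,
\end{align*}
so composition is associative. \qed

\end{document}
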